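\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\title[Circular Colouring Mixing via Height Functions]{Circular Colouring Mixing for $\frac{p}{q}<4$ via Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(p,q)$-mixing problem asks whether any two circular $(p,q)$-colourings of a graph are joined by a sequence of such colourings, each differing from the last at one vertex. For $2<\frac pq<4$, Brewster and Moore proved that the answer is yes exactly when every cycle $C$ has wind $|E(C)|/2$ under every colouring. Their proof rests on an earlier classification of all obstructions to recolouring. We give a one-page proof from the definitions. The wind condition assigns heights to the vertices, and a lowest vertex that still has to move can always be moved. As an application, we show that $(p,q)$-mixing is co-NP-complete for every $2<\frac pq<4$, as Brewster and Moore conjectured.
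\end{abstract}

\maketitle

\textbf{Keywords:} circular colouring, mixing, reconfiguration, wind, height function

\section{Introduction}

A graph is \emph{$k$-mixing} if any of its $k$-colourings can be turned into any other by recolouring one vertex at a time, keeping the colouring proper throughout. For $k=3$ this property is governed by the way cycles wind around the three colours. Cereceda, van den Heuvel and Johnson use this to show that $3$-chromatic graphs are never $3$-mixing~\cite{CHJ08}, that recognizing $3$-mixing graphs is co-NP-complete~\cite{CHJ09}, and that one can nevertheless test in polynomial time whether two given $3$-colourings are joined~\cite{CHJ11}.

Brewster and Noel~\cite{BN} study mixing for circular $(p,q)$-colourings, where winds remain invariant as long as $\frac pq<4$. In that range Brewster, McGuinness, Moore and Noel~\cite{BMMN} prove that there are exactly three obstructions to recolouring: vertices whose colour is fixed, weights of cycles, and weights of paths between fixed vertices. Their proof relabels edge cuts, translates the relabellings into shifts of vertex sets, and splits each shift into single moves by a topological sort. Brewster and Moore~\cite{BM} combine that theorem with a description of the fixed vertices to characterize $(p,q)$-mixing by winds alone. We know of no other proof of their characterization.

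In this paper we prove the characterization directly. We need no recolouring theorem, and fixed vertices, cuts and set shifts do not appear. The recolouring sequence comes from a single rule: among the vertices that still have to move, add $1$ to the colour of a lowest one.

The ingredients have a history. Our proof that the wind condition is necessary is the known one~\cite{CHJ08,BN,BM}, repeated for completeness. Heights are used for $3$-colourings in~\cite{CHJ11,JKKPP}, and a related lifting is used for homomorphisms to cycles in~\cite{FIKNS}. Moving between height functions by pushing one vertex at a time is familiar from the work of Propp~\cite{Propp} and of Felsner and Knauer~\cite{FK}. The function $d$ in our proof is, up to a constant, the difference of tree-path weights considered in~\cite{BMMN}. What we add is the remark that, once edge weights are centred at $\frac p2$, the wind condition gives each colouring a height function of its own, and this function tells us which vertex to move.

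Height functions also yield a short hardness proof. Brewster and Moore show that mixing is co-NP-complete for $(p,q)=(2k+1,k)$, using folds and a theorem of Vikas on compactions, and they conjecture the same for all $2<\frac pq<4$. We prove this, and have not found it elsewhere in the literature. The closest work is that of Kim, Lee and Siggers~\cite{KLS} on reflexive triangle-free targets, where cylinders are likewise used to impose additive relations among winds.

\section{Definitions and statements of results}\label{sec:defn}

Graphs are finite and simple, and $p,q$ are positive integers with $p>2q$. A \emph{$(p,q)$-colouring} of $G$, or just a \emph{colouring}, is a map $f:V(G)\to\{0,\dots,p-1\}$ with $q\le|f(u)-f(v)|\le p-q$ on every edge $uv$. Arithmetic on colours is modulo $p$. We say $f$ \emph{reconfigures} to $g$ if some sequence of colourings leads from $f$ to $g$, with consecutive terms differing on at most one vertex. The graph $G$ is \emph{$(p,q)$-mixing} if each of its colourings reconfigures to every other. (This is vacuous when $G$ has no colouring.)

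We keep the notation of~\cite{BM}. An edge traversed from $u$ to $v$ has \emph{weight}
\[
W(uv,f)=(f(v)-f(u))\bmod p .
\]
The colouring condition says that all weights lie in $[q,p-q]$, and then $W(vu,f)=p-W(uv,f)$. The weights along a closed walk $X$ sum to a multiple of $p$. We write this sum as $p\cdot w_f(X)$ and call $w_f(X)$ the \emph{wind} of $X$. A cycle $C$ is \emph{wrapped} under $f$ if $w_f(C)\ne|E(C)|/2$. Reversing $C$ replaces its wind by $|E(C)|-w_f(C)$, so the direction of traversal does not matter here.

Our main purpose is to give a new proof of the following.

\begin{thm}[Brewster and Moore~\cite{BM}]\label{thm:main}
Let $2<\frac pq<4$. A graph $G$ is $(p,q)$-mixing if and only if $w_f(C)=|E(C)|/2$ for all $(p,q)$-colourings $f$ of $G$ and all cycles $C$ of $G$.
\end{thm}

Our second result contains the co-NP-completeness theorem of~\cite{BM} as the case $p=2q+1$.

\begin{thm}\label{thm:hard}
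For fixed $p,q$ with $2<\frac pq<4$, deciding whether a graph is $(p,q)$-mixing is co-NP-complete, even for connected bipartite graphs.
\end{thm}

Section~\ref{sec:heights} contains the whole proof of Theorem~\ref{thm:main} and uses no outside result. In Section~\ref{sec:hard} we deduce Theorem~\ref{thm:hard}, quoting only the NP-completeness of positive one-in-three satisfiability.

\section{Characterizing Mixing by Heights}\label{sec:heights}

We begin with necessity.

\begin{lem}\label{lem:wrapped}
Let $\frac pq<4$. If a cycle $C$ is wrapped under $f$, then $f$ does not reconfigure to the colouring $-f$.
\end{lem}

\begin{proof}
Recolouring a vertex $v$ can affect the wind of $C$ only if $C$ passes through $v$, say as $u,v,w$, and then only through the sum of the weights of $uv$ and $vw$. This sum is congruent modulo $p$ to the colour of $w$ minus the colour of $u$, so it changes by a multiple of $p$. It also stays in $[2q,2p-2q]$, an interval of length $2p-4q<p$. Hence it does not change, and the wind of $C$ is invariant under reconfiguration. But negating $f$ replaces each weight $W$ by $p-W$, so $w_{-f}(C)=|E(C)|-w_f(C)\ne w_f(C)$.
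\end{proof}

A \emph{height function} for a colouring $f$ is a map $h:V(G)\to\mathbb R$ such that
\begin{equation}\label{eq:height}
h(v)-h(u)=W(uv,f)-\tfrac p2\qquad\text{for every edge }uv.
\end{equation}
Both sides change sign when $u$ and $v$ are exchanged, so it is enough to check each edge in one direction.

\begin{obs}\label{obs:height}
A colouring has a height function if and only if no cycle is wrapped under it.
\end{obs}

\begin{proof}
Around a cycle $C$, the left side of~\eqref{eq:height} sums to zero, and the right side sums to zero exactly when $C$ is not wrapped. This proves necessity. Conversely, define $h$ along a spanning tree of each component so that~\eqref{eq:height} holds on the tree edges. Any other edge closes a cycle with the tree, and summing around that cycle gives~\eqref{eq:height} for this edge too.
\end{proof}

\begin{lem}\label{lem:raise}
Let $\frac pq>2$. If no cycle of $G$ is wrapped under $f$ or under $g$, then $f$ reconfigures to $g$.
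\end{lem}

\begin{proof}
Take height functions $h$ for $f$ and $h'$ for $g$, and put $d=h'-h$. On every edge $vw$,
\begin{equation}\label{eq:d}
d(w)-d(v)=W(vw,g)-W(vw,f).
\end{equation}
By adding a constant to $h'$ on each component, we may assume that $d$ takes non-negative integer values and $g\equiv f+d\pmod p$. Indeed, once $d=g-f$ at one vertex of a component, \eqref{eq:d} spreads integrality and the congruence along its edges, and we may then add a large multiple of $p$. We use induction on $\sum_v d(v)$. If this is zero, then $f=g$.

Otherwise, among the vertices with $d>0$, choose $v$ with $h(v)$ least. Let $w$ be a neighbour of $v$.
\begin{itemize}
\item If $d(w)>0$, then $h(w)\ge h(v)$, so \eqref{eq:height} gives $W(vw,f)\ge\frac p2>q$.
\item If $d(w)=0$, then \eqref{eq:d} gives $W(vw,f)=W(vw,g)+d(v)>q$.
\end{itemize}
Now add $1$ to both $f(v)$ and $h(v)$. Each weight $W(vw,f)$ drops by $1$ and remains in $[q,p-q]$. So the new $f$ is a colouring, and the new $h$ is a height function for it. Since $d(v)$ drops by $1$ and $g\equiv f+d$ still holds, induction completes the proof.
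\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some colouring has a wrapped cycle, then $G$ is not $(p,q)$-mixing by Lemma~\ref{lem:wrapped}. If none does, then $G$ is $(p,q)$-mixing by Lemma~\ref{lem:raise}.
\end{proof}

\section{Showing that $(p,q)$-mixing is co-NP-complete}\label{sec:hard}

Fix $2<\frac pq<4$ and put $\varepsilon=\frac12-\frac qp$, so that $0<\varepsilon<\frac14$. The \emph{twist} of a closed walk $X$ of even length $l$ is the integer $w_f(X)-\frac l2$. It is the sum of $W(uv,f)/p-\frac12$ over the steps $uv$ of $X$. Hence twists add under concatenation, change sign under reversal, and have absolute value at most $l\varepsilon$. In particular, every $4$-cycle has twist zero.

We use cycles as unknowns and quadrangulated discs as equations. Let $\ell$ be the least even integer with $\ell\varepsilon\ge1$.

\begin{obs}\label{obs:values}
The twists of $C_\ell$ under its colourings are exactly $-1$, $0$ and $1$. Each occurs with a prescribed vertex coloured $0$.
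\end{obs}

\begin{proof}
No other value occurs, as $\ell\varepsilon<1+2\varepsilon<2$. Let $t\in\{-1,0,1\}$. Since $\ell\varepsilon\ge1$, the integer $(\frac\ell2+t)p$ lies between $\ell q$ and $\ell(p-q)$, so it is a sum of $\ell$ integers from $[q,p-q]$. The partial sums, taken modulo $p$ and starting at $0$, colour $C_\ell$ with twist $t$.
\end{proof}

\begin{lem}\label{lem:disc}
For each even $m\ge4$ there is a connected bipartite graph $D$, containing an $m$-cycle $C$, such that
\begin{enumerate}
\item[(a)] no cycle of $D$ is wrapped under any colouring of $D$, and
\item[(b)] every colouring of $C$ with twist zero extends to $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=p^m$. Take vertices $(i,j)$ for $i\in\mathbb Z_m$ and $0\le j\le N$. Join $(i,j)$ to $(i+1,j)$ and, if $j<N$, to $(i+1,j+1)$. Add a centre adjacent to $(i,N)$ for all even $i$, and let $C$ be the cycle on the vertices $(i,0)$. The parity of $i$ gives a bipartition, with the centre on the odd side.

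Draw the $N+1$ layers as concentric cycles with $C$ outermost. Every bounded face is then a $4$-cycle. The twist of a clockwise cycle is the sum of the twists of the clockwise faces inside it, since the two traversals of each inner edge cancel. This proves~(a).

For (b), let $f_0$ colour $C$ with twist zero. The colouring $0,q,0,q,\dots$ also has twist zero, and $C$ has at most $N$ colourings. So by Lemma~\ref{lem:raise} there are colourings $f_0,\dots,f_N$ of $C$, ending with $0,q,0,q,\dots$, in which consecutive terms differ on at most one vertex. Give $(i,j)$ the colour $f_j(i)$, and give the centre the colour $q$. The edges within layers and at the centre are properly coloured. So is the edge from $(i,j)$ to $(i+1,j+1)$, because $f_j$ and $f_{j+1}$ agree at $i$ or at $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Theorem~\ref{thm:main}, a colouring with a wrapped cycle is a certificate for every graph that is not mixing, so the problem is in co-NP.

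For hardness, we reduce from the following NP-complete problem (\cite{Schaefer}; see also~\cite[Problem LO4]{GJ}): given a family $\mathcal T$ of $3$-element subsets of $\{1,\dots,n\}$, is there a set meeting each of them in exactly one element? Consider the system
\begin{equation}\label{eq:system}
x_i+x_i-y_i-z=0\quad(1\le i\le n),\qquad x_i+x_j+x_k-z=0\quad(\{i,j,k\}\in\mathcal T),
\end{equation}
with unknowns in $\{-1,0,1\}$. If $z=0$, then $y_i=2x_i$, which forces all unknowns to vanish. If $z=1$, then the first equations say that $x_i\in\{0,1\}$ and $y_i=2x_i-1$, and the others say that $\{i:x_i=1\}$ meets each triple exactly once. Solutions may be negated. Thus $\mathcal T$ is a yes instance if and only if \eqref{eq:system} has a non-zero solution. (The hardness of finding such small solutions of homogeneous equations goes back to van Emde Boas~\cite{vEB}.)

Let $B$ consist of one copy of $C_\ell$ for each unknown, all sharing one vertex and otherwise disjoint. Fix a direction on each copy. An equation determines a closed walk of length $4\ell$ in $B$: go around the cycles of its four terms in turn, backwards for terms with a minus sign. If we colour $B$ and set each unknown equal to the twist of its cycle, then the left side of each equation is the twist of its walk.

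For each equation take a new copy of the graph $D$ of Lemma~\ref{lem:disc}, with $m=4\ell$. Identify the successive vertices of its cycle $C$ with those of the walk, merging parallel edges. The resulting graph $G$ is connected, and it is bipartite because each walk alternates between the two sides of $B$. Since $D$ depends only on $p$ and $q$, we can build $G$ in polynomial time.

Suppose \eqref{eq:system} has a non-zero solution. By Observation~\ref{obs:values}, some colouring of $B$ has these values as its twists. It extends to $G$ by Lemma~\ref{lem:disc}(b), and it has a wrapped cycle. So $G$ is not $(p,q)$-mixing.

Suppose instead that the only solution is zero, and let $f$ be any colouring of $G$. It induces a colouring of each copy of $D$. By Observation~\ref{obs:values} and Lemma~\ref{lem:disc}(a), the twists of the cycles of $B$ solve~\eqref{eq:system}, so they all vanish. Observation~\ref{obs:height} now gives a height function $h$ on $B$, and also one on each copy of $D$. The latter has the same increments along $C$ as $h$ has along the corresponding walk, so after adding a constant it agrees with $h$ there. Together these functions form a height function for $f$ on $G$. Hence no cycle is wrapped under $f$, and $G$ is $(p,q)$-mixing.
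\end{proof}

\section{Conclusion}

The two bounds on $\frac pq$ play separate roles in Theorem~\ref{thm:main}: the bound $\frac pq<4$ makes winds invariant, and the bound $\frac pq>2$ leaves a lowest vertex room to move. So Lemma~\ref{lem:raise} remains true for $\frac pq\ge4$, while Lemma~\ref{lem:wrapped} fails. For example, $C_4$ is $(4,1)$-mixing although it is wrapped under the colouring $0,1,2,3$. For $\frac pq\ge4$, Brewster and Moore conjecture that mixing is PSPACE-complete, and Bousquet~\cite{Bousquet} has proved co-NP-hardness when $q=1$. That part of their conjecture is not addressed here.

\end{document}
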